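\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{QCD Factorization of Lattice ``Cross Sections''\\ at Finite Lattice Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the factorization of single hadron matrix elements into parton distribution functions (PDFs) at finite lattice spacing $a$ and large hadron momentum $P$, to all orders in $\alpha_s$ and in Symanzik's expansion. We show that conventional lattice ``cross sections'' factorize into deformed PDFs that depend on $a^2P^4$. A positive sum rule shows that the deformation is present in every stable hadron considered and cannot be absorbed into the matching coefficients. It restricts the momentum to $aP^2\ll\Lambda$, where $\Lambda$ is a hadronic scale. We then construct lattice ``cross sections'' that are free of this restriction. When the Euclidean time and the hadron momentum span a hexagonal plane of the hypercubic lattice, factorization into the physical PDFs holds with corrections $O(\Lambda^2/P^2+a^4P^6/\Lambda^2)$, with no change or tuning of the action. The accuracy attainable at a given spacing improves from $(a\Lambda)^{2/3}$ to $a\Lambda$.
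\end{abstract}

\section{Introduction}
\label{sec:intro}

Parton distribution functions $f_{i/h}(x,\mu^2)$, with $i=q,\bar q,g$, describe how the momentum of a fast hadron $h$ is shared among its quarks and gluons. They are defined on the light cone, so lattice QCD reaches them through the factorization of equal time matrix elements \cite{Ji,MQ14,Rad}. Ma and Qiu \cite{MQ14} proposed that such a matrix element, computed at spacing $a$, be treated as a lattice ``cross section'' and factorized directly into PDFs, with coefficients that may depend on $a$. They showed that the collinear divergences of its continuum limit factorize to all orders, and calculated a one-loop coefficient.

The continuum part of this program is now well established. The Wilson line operators are multiplicatively renormalizable \cite{ren}, and factorization follows from the operator product expansion (OPE) with corrections $O(\Lambda^2/P^2)$ \cite{MQ17,Izu}. The non-singlet coefficients are known at three loops \cite{N3LO}; see Ref.~\cite{review} for a review. All these results take $a\to0$ first, at fixed $P$. A lattice calculation has a finite $a$, and needs $P$ as large as possible. Its momentum dependent discretization error is usually taken to be of order $aP$ or $a^2P^2$, as for example in the joint extrapolation of Ref.~\cite{LPC}.

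There are indications that this estimate is too optimistic. Xiong, Luu and Mei{\ss}ner \cite{XLM} found that the collinear logarithm of the one-loop lattice quasi-PDF of a quark is cut off at the scale $aP^2$. They regarded the resulting condition on $P$ as a feature of perturbation theory that does not apply to hadrons. Dempsey \cite{Dempsey} recently argued from the lattice energies of the constituents that $P^2\ll M/a$ is needed for hadrons of mass $M$ in $1+1$ dimensions. In studies of Lorentz violation, Gagnon and Moore \cite{GM} expressed a hadron's modified dispersion relation through moments of its PDFs, and it was noted that the PDFs can themselves depend on the symmetry breaking coefficients \cite{KLSV}. To our knowledge, there is no all-order factorization formula that controls the joint limit of small $a$ and large $P$ in QCD.

In this paper we derive such a formula, and use it to find better lattice ``cross sections''. The starting observation is that a fast hadron on a lattice is equivalent to a hadron at rest on a boosted lattice. Each discretization effect is then amplified according to its boost weight. The largest effect comes from twist-two operators in the effective action, and it changes the hadron's wave function. We show that it survives confinement. We then show that it is forbidden by a threefold rotation of the lattice, if the time direction and the momentum are chosen in the plane of that rotation.

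\section{Lattice ``cross sections'' and factorization}
\label{sec:factorization}

We consider a local lattice action with the full hypercubic symmetry, such as a Wilson, clover or overlap action, in infinite volume. The lattice axes are $e_1,\dots,e_4$. A \emph{frame} is a pair of orthonormal Euclidean vectors: $t$ is the time direction and $s$ is the direction of the hadron momentum. They span a plane $\Pi$, and define a null vector and its power sums,
\begin{equation}
n=s+it,\qquad S_k=\sum_{\mu=1}^4 n_\mu^k .
\end{equation}
In a \emph{conventional frame} $t=e_4$, so $S_4=1+\sum_j s_j^4$ lies between $4/3$ and $2$. We define the \emph{hexagonal frame} by
\begin{equation}
t=\frac{e_1-e_2}{\sqrt2},\qquad s=\frac{2e_3-e_1-e_2}{\sqrt6}.
\label{eq:hex}
\end{equation}
Here $n=\sqrt{2/3}\,(\zeta,\zeta^2,1,0)$ with $\zeta=e^{2\pi i/3}$, so $S_4=0$ and $S_6=8/9$.

Following Ref.~\cite{MQ17}, we define the lattice ``cross section'' in position space,
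\begin{equation}
\sigma_h^{\rm Lat}(\omega,\xi^2,a)=|\xi|^{d_0-2}\langle h(P)|{\cal O}(\xi)|h(P)\rangle,\qquad \omega=P\,s\cdot\xi .
\end{equation}
The operator ${\cal O}(\xi)$ is gauge invariant and chiral even, has dimension $d_0$, and extends over a separation $\xi$ with $t\cdot\xi=0$. It is renormalized so that its continuum limit is a good ``cross section'' in the sense of Ref.~\cite{MQ17}. Quark and gluon Wilson line operators and products of two currents are examples. The hadron has spin $0$, or spin $1/2$ with the spin averaged, and is the lightest state with its flavor quantum numbers. States are normalized to $2E_0$, with $E_0=\sqrt{M^2+P^2}$. We hold $\omega$ and the direction of $\xi$ fixed, so that $|\xi|\sim1/P$. The symbol $\Lambda$ stands for all hadronic scales, including $M$ and the gap to the next state.

Our derivation uses two standard inputs.
\begin{itemize}
\item \emph{Symanzik's expansion} \cite{Sym,Husung}. As $a\to0$, on-shell lattice matrix elements are reproduced by the continuum Lagrangian
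\begin{equation}
{\cal L}_{\rm eff}={\cal L}_{\rm QCD}+\sum_{d\ge5}a^{d-4}{\cal L}_d .
\label{eq:sym}
\end{equation}
Each ${\cal L}_d$ is a sum of local gauge invariant operators of dimension $d$ that respect the lattice symmetry. We call them vertices. They are treated as insertions and renormalized covariantly.
\item \emph{The OPE} in this effective theory. By dimensional analysis it has the form
\begin{equation}
{\cal O}(\xi)\simeq\sum_j\sum_{m\ge0}\Big(\frac{a}{|\xi|}\Big)^m|\xi|^{d_j-d_0}\,C_{jm}\,O_j(0).
\label{eq:ope}
\end{equation}
The $O_j$ are local operators of dimension $d_j$. The $C_{jm}$ are perturbative and independent of the hadron. They depend on the direction of $\xi$ and on logarithms of $\mu|\xi|$ and $\mu a$, and the $C_{j0}$ are the continuum coefficients. The terms with $m\ge1$ contain the discretization of ${\cal O}$ and the effect of vertices close to it.
\end{itemize}
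Quark masses are counted as factors in the operators. As in the continuum proofs, we take these expansions to hold in hadron states and estimate them term by term, up to logarithms. We do not address their convergence.

Our first result concerns the conventional frames. With
\begin{equation}
\eta=a^2P^4S_4
\end{equation}
held fixed as $P\to\infty$, and to all orders in $\eta$,
\begin{equation}
\sigma_h^{\rm Lat}=\sum_i\int_0^1\frac{dx}{x}\,f_{i/h}(x,\mu^2;\eta)\,
K_i\Big(x\omega,\xi^2\mu^2,\frac{a}{|\xi|}\Big)+O\Big(\frac{\Lambda^2}{P^2}\Big).
\label{eq:conv}
\end{equation}
The coefficient is $K_i=K_i^{(0)}+(a/|\xi|)K_i^{(1)}$, where $K_i^{(0)}$ is the continuum coefficient and $K_i^{(1)}$ vanishes if the action and the operator are $O(a)$ improved. The $f_{i/h}(x,\mu^2;\eta)$ are the PDFs of a deformed hadron, specified in Sec.~\ref{sec:deformed}. They differ from the physical PDFs at relative order $a^2P^4/\Lambda^2$.

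Our main result is that in the hexagonal frame, for $P\gg\Lambda$ and $a^2P^3\ll\Lambda$,
\begin{equation}
\boxed{\;\sigma_h^{\rm Lat}=\sum_i\int_0^1\frac{dx}{x}\,f_{i/h}(x,\mu^2)\,
K_i\Big(x\omega,\xi^2\mu^2,\frac{a}{|\xi|}\Big)
+O\Big(\frac{\Lambda^2}{P^2}+\frac{a^4P^6}{\Lambda^2}\Big)\;}
\label{eq:main}
\end{equation}
with the \emph{physical} PDFs and $K_i$ of the same form. The separation $\xi$ need not lie in $\Pi$.

The two results can be compared by minimizing the total power correction over $P$:
\begin{center}
\begin{tabular}{lccc}
\hline
Frame & Error relative to physical PDFs & Allowed momenta & Best accuracy\\
\hline
conventional & $\Lambda^2/P^2+a^2P^4/\Lambda^2$ & $P\ll(\Lambda/a)^{1/2}$ & $(a\Lambda)^{2/3}$\\
hexagonal & $\Lambda^2/P^2+a^4P^6/\Lambda^2$ & $P\ll(\Lambda/a^2)^{1/3}$ & $a\Lambda$\\
\hline
\end{tabular}
\end{center}
The hexagonal frame reaches its best accuracy at $aP^2\sim\Lambda$, where the conventional error is of order one.

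\section{Factorization to all orders}
\label{sec:proof}

To prove Eqs.~(\ref{eq:conv}) and (\ref{eq:main}), we classify the vertices, find how each grows with $P$, and then bound a general term of the expansion.

\subsection{Operators and vertices}
\label{sec:vertices}

We decompose every tensor operator into components of definite boost weight $w$ in $\Pi$ and definite helicity $\lambda$ in the transverse plane. With $v^\pm=v^0\pm v^s$, the weight is the number of $+$ indices minus the number of $-$ indices. The twist of a component is $\tau=d-w$. We need four properties.

(A) \emph{Every operator other than the identity has $\tau\ge2$.} Write the Dirac structures as antisymmetrized products of $\gamma$ matrices. Lorentz indices are then carried by covariant derivatives, field strengths and quark bilinears, of dimension $1$, $2$ and $3$. A gauge invariant operator contains a bilinear or two field strengths, so it has at most $d-2$ such carriers. The indices of one carrier are antisymmetric, so at most one of them is $+$. Hence $w\le d-2$. (The identity drops out of connected matrix elements.)

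(B) \emph{A vertex has $w+\lambda$ even.} The inversion $x\to-x$ is a lattice symmetry. It is the product of rotations by $\pi$ in the two planes, and multiplies a component by $(-1)^{w+\lambda}$.

(C) \emph{An operator with $C_{j0}\neq0$ has $\tau+\lambda$ even.} The continuum coefficients respect the transformation $\psi\to\gamma_5\psi$, $\bar\psi\to-\bar\psi\gamma_5$, $m_q\to-m_q$. Each derivative, field strength, bilinear or mass of dimension $d$ with $r$ indices is multiplied by $(-1)^{d-r}$. Since ${\cal O}$ is even, $O_j$ has $d_j-r$ even. Finally $r\equiv w+\lambda$ modulo $2$.

(D) \emph{Vertices with $d=5$ are Lorentz scalars. Those with $d=6,7$ are scalars or have the form $H_{\mu\nu\rho\sigma}O_{\mu\nu\rho\sigma}$}, where $H$ is the symmetric traceless tensor with
\begin{equation}
H(v,v,v,v)=\sum_\mu v_\mu^4-\tfrac12(v^2)^2 .
\end{equation}
To see this, note that hypercubic invariant tensors are sums of products of the symbols $\delta^{(2k)}$, which equal one when all $2k$ indices agree and zero otherwise. Such a symbol takes at most one index from each carrier, so it requires $d\ge2k+2$. Two symbols $\delta^{(4)}$ would need eight indices, at most two from each carrier, and no operator with $d\le7$ has that many. The remaining single $\delta^{(4)}$ equals $H$ plus products of ordinary $\delta$'s. In particular, $w\le4$ for $d=6,7$.

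For $d=6$ and $w=4$ the operators have twist two and $\lambda=0$. Up to total derivatives they are
\begin{equation}
\bar\psi\gamma^+(iD^+)^3\psi,\qquad F^{+j}(iD^+)^2F^{+j},
\label{eq:spin4}
\end{equation}
and their coefficients are proportional to $a^2H(n,n,n,n)=a^2S_4$. They are the top components of the two rotation breaking operators known from the improvement program \cite{Sym,Husung}. We call them the spin-four vertices.

\subsection{Boost to the rest frame}
\label{sec:boost}

Let $g=\{g_i\}$ be the couplings of the vertex components, so that $g_i\propto a^{d_i-4}$. We include the operator $O_j$ among them with an infinitesimal coupling $g_j$. By the Feynman--Hellmann relation, $\langle h|O_j|h\rangle=2E_0\,\partial E/\partial g_j$.

The energy $E$ is a zero of $D(p;g)$, the inverse two-point function of a covariant interpolating field, at $p=(E,P)$. For spin $1/2$ we take the determinant and the mean of its two zeros near $E_0$. The hadron pole is isolated, so $D$ is a power series in $g$ with coefficients analytic near the mass shell.

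The couplings are the only source of Lorentz violation. Therefore $D$ is unchanged if we boost $p$ and the couplings together. We boost by the rapidity $y$ with $Me^y=E_0+P$, which gives
\begin{equation}
p'=(M,0)+\Delta\,(1,-v),\qquad g_i'=e^{w_iy}g_i ,
\label{eq:boost}
\end{equation}
where $v=\tanh y$ and $\Delta=(E-E_0)\cosh y$.

At $g=0$ the mass shell condition is $2M\Delta+(1-v^2)\Delta^2=0$. Its slope at $\Delta=0$ is $2M$ for every $v$, including $v=1$. Solving $D(p';g')=0$ order by order therefore gives a power series $\Delta(g',v)$ whose coefficients are polynomials in $v$. For spin $1/2$ the same holds for the mean of the two zeros, which is a contour integral of $\Delta\,\partial_\Delta\ln\det D$. Since $2E_0(E-E_0)=2M\Delta$, we obtain
\begin{equation}
\langle h(P)|O_j|h(P)\rangle=e^{w_jy}\;2M\,\frac{\partial\Delta(g',v)}{\partial g_j'} .
\label{eq:rest}
\end{equation}

Apart from $v$, the coefficients of this series belong to a hadron at rest, and their size is set by $\Lambda$. All growth with $P$ is displayed by the factors $e^{wy}$. Moreover, $p'$ is invariant under transverse rotations. A term with vertices $i=1,\dots,k$ thus vanishes unless
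\begin{equation}
\lambda_j+\sum_{i=1}^k\lambda_i=0 .
\label{eq:helicity}
\end{equation}

\subsection{Power counting}
\label{sec:counting}

Let $\delta=\Lambda/P$. We insert Eq.~(\ref{eq:rest}) into Eq.~(\ref{eq:ope}) and use $e^y\sim1/\delta$ and $|\xi|\sim1/P$. A general term of $\sigma_h^{\rm Lat}$ then has the size
\begin{equation}
T\sim(aP)^m\,\delta^{\tau_j-2}\prod_{i=1}^k(a\Lambda)^{d_i-4}\,\delta^{-w_i}.
\label{eq:size}
\end{equation}
Setting $v=1$ and $Me^y=2P$ changes each term by a relative amount $O(\delta^2)$. We assign to the term the integer
\begin{equation}
N=m+(\tau_j-2)+\sum_iN_i,\qquad N_i=2(d_i-4)-w_i .
\label{eq:N}
\end{equation}
By (D), $N_i=2$ for $d_i=5$ and $N_i\ge2$ for $d_i=7$. By (A), $N_i\ge d_i-6\ge2$ for $d_i\ge8$. For $d_i=6$ we have $N_i=4-w_i\ge0$. So no contribution to $N$ is negative, and only the spin-four vertices have $N_i=0$.

Terms with $m=0$ and $N=1$ vanish. Indeed, (B) gives $\lambda_i\equiv N_i$ and (C) gives $\lambda_j\equiv\tau_j-2$, modulo $2$. The total helicity is then odd, contrary to Eq.~(\ref{eq:helicity}).

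The surviving terms with $N\le1$ therefore have
\begin{equation}
m\in\{0,1\},\qquad \tau_j=2,\qquad\text{only spin-four vertices.}
\label{eq:leading}
\end{equation}
In these terms $\lambda_j=0$ by Eq.~(\ref{eq:helicity}). The spin-four vertices are also invariant under transverse reflections, so the helicity dependent operators drop out of the spin average. What remains are the unpolarized quark and gluon operators of twist two. Their matrix elements are $2(P^+)^{w}$ times the moments $\int_0^1dx\,x^{w-1}$ of the corresponding distributions. Summing over $w$ as in the continuum \cite{MQ17} gives a convolution with $K_i$, where $K_i^{(m)}$ is the generating function of the twist-two coefficients $C_{jm}$.

\subsection{Conventional frames}

Let $\epsilon=aP^2/\Lambda$, so that $aP=\epsilon\delta$ and $a\Lambda=\epsilon\delta^2$. Equation~(\ref{eq:size}) becomes
\begin{equation}
T\sim\epsilon^{\,m+\sum_i(d_i-4)}\;\delta^{N}.
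\end{equation}
At fixed $\epsilon$, every term with $N\ge2$ is $O(\delta^2)$. The other terms are those of Eq.~(\ref{eq:leading}), and each of their vertices carries a factor $a^2S_4e^{4y}\propto\eta$. Their sum defines $f_{i/h}(x,\mu^2;\eta)$. This proves Eq.~(\ref{eq:conv}).

\subsection{The hexagonal frame}

The cyclic permutation $e_1\to e_2\to e_3\to e_1$ is a symmetry of the lattice action. It fixes $e_1+e_2+e_3$ and $e_4$, which span the plane transverse to the frame (\ref{eq:hex}), and it rotates $\Pi$ by $2\pi/3$. A Euclidean rotation of $\Pi$ by $\theta$ is a boost of rapidity $i\theta$, and multiplies a component of weight $w$ by $e^{\pm iw\theta}$. Every vertex must therefore have
\begin{equation}
w_i\equiv0\pmod 3 .
\label{eq:mod3}
\end{equation}
This selection rule follows from an exact symmetry, so it holds for any value of the coupling.

Equation~(\ref{eq:mod3}) excludes the spin-four vertices. With (D), it gives $w_i\le3$ for $d_i=6,7$. For $d_i\ge8$, (A) gives $w_i\le d_i-2\le\frac32(d_i-4)$. Thus all vertices obey
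\begin{equation}
w_i\le\tfrac32(d_i-4).
\label{eq:bound}
\end{equation}
Now let $\rho=a^2P^3/\Lambda$, so that $aP=(\rho\delta)^{1/2}$ and $a\Lambda=\rho^{1/2}\delta^{3/2}$. Equation~(\ref{eq:size}) becomes $T\sim\rho^\alpha\delta^\beta$, with
\begin{equation}
\alpha=\frac m2+\sum_i\frac{d_i-4}{2},\qquad
\beta=\frac m2+\tau_j-2+\sum_i\Big[\frac32(d_i-4)-w_i\Big].
\end{equation}
Both exponents are non-negative by (A) and Eq.~(\ref{eq:bound}), and $\alpha+\beta=N$. For $\rho,\delta<1$, every term with $N\ge2$ is therefore bounded by
\begin{equation}
\rho^\alpha\delta^\beta\le\max(\rho,\delta)^2\le\frac{a^4P^6}{\Lambda^2}+\frac{\Lambda^2}{P^2}.
\end{equation}
The terms with $N\le1$ satisfy Eq.~(\ref{eq:leading}), and now contain no vertex at all. They are matrix elements in the continuum hadron, and give the physical PDFs. This proves Eq.~(\ref{eq:main}).

The vertex with $d=6$ and $w=3$ is present in this frame, and has the size $\rho$. It contributes only in combination with another small factor because its helicity is odd. The familiar errors $a^2P^2=\rho\delta$ and $a\Lambda$ are both contained in the remainder of Eq.~(\ref{eq:main}).

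\subsection{Other frames and other lattices}

The term $a^4P^6/\Lambda^2$ is generated, among others, by the twist-two vertices with $d=8$ and $w=6$, whose coefficient is proportional to $S_6$. No frame whose time direction is parallel to a lattice vector removes both these and the spin-four vertices.

To show this, suppose $S_2=S_4=S_6=0$. By Newton's identities, the four numbers $n_\mu^2$ are the roots of $u^4=c$ with $c\ne0$. Up to signs and ordering, the components of $t={\rm Im}\,n$ are then $t_k=r\sin(\theta+k\pi/4)$, $k=0,\dots,3$. They satisfy
\begin{equation}
t_0+t_2=\sqrt2\,t_1,\qquad t_1+t_3=\sqrt2\,t_2 .
\end{equation}
If $t$ is parallel to an integer vector, these relations force $t_1=t_2=0$ and hence $t=0$, a contradiction. In this sense the hexagonal frame is optimal on the hypercubic lattice.

One can go further on the $F_4$ lattice, or 16-cell honeycomb, whose larger symmetry group does not leave $H$ invariant \cite{F4}. Take $t=e_4$ and $s=e_3$. By (D), all vertices with $d\le7$ are now scalars, of size at most $a\Lambda$. The rotation of $\Pi$ by $\pi/2$ requires $w\equiv0$ modulo $4$.

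Let $\rho'=a^3P^4/\Lambda<1$, so that $(aP)^3=\rho'\delta$. A vertex with $d=8,9$ has $w\le4$ and size at most $(aP)^4\le\rho'\delta$. A vertex with $d\ge10$ has $w\le d-2\le\frac43(d-4)$ and size at most $\rho'^2$. Among terms without vertices, those with $\tau_j=3$ need $m\ge1$ and are $O(a\Lambda)$, those with $\tau_j\ge4$ are $O(\delta^2)$, and those with $m\ge3$ are $O(\rho'\delta)$. If $K_i$ is kept through $m=2$, Eq.~(\ref{eq:main}) therefore holds with the remainder
\begin{equation}
O\Big(a\Lambda+\frac{\Lambda^2}{P^2}+\frac{a^6P^8}{\Lambda^2}\Big),
\end{equation}
and the allowed momenta extend to $P\ll(\Lambda/a^3)^{1/4}$.

\section{The deformed PDFs}
\label{sec:deformed}

The gain in Eq.~(\ref{eq:main}) is real only if the $\eta$ dependence in Eq.~(\ref{eq:conv}) does not cancel in a hadron. We now determine this dependence.

\subsection{Light-front Hamiltonian}

At $v=1$, Eq.~(\ref{eq:boost}) varies $p'^-$ at fixed $p'^+$ and $p'_\perp$, and $p'^2=M^2+2M\Delta$. Thus $2M\Delta$ is the shift of an eigenvalue of the light-front mass operator $\widehat M^2$ \cite{BPP}.

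In the gauge $A^+=0$, the vertices (\ref{eq:spin4}) are bilinear in the dynamical fields $\psi_+$ and $A^j$. They contain no light-front time derivative and no constrained field. The constraint equations are unchanged, and the mass operator becomes
\begin{equation}
\widehat M^2+\eta\widehat V,\qquad
\widehat V=\sum_i\kappa_i\int_0^1dx\,x^3\,\widehat n_i(x).
\label{eq:LF}
\end{equation}
Here $\widehat n_i(x)$ is the parton number density, and $\kappa_{\bar q}=\kappa_q$. The function $f_{i/h}(x,\mu^2;\eta)$ is the expectation value of $\widehat n_i(x)$ in the eigenstate of Eq.~(\ref{eq:LF}) that reduces to $h$ at $\eta=0$.

The $\kappa_i$ are normalized by the Euclidean mass shell condition of a free parton, $k^2+m^2+\kappa_ia^2\sum_\mu k_\mu^4=0$. For $k\simeq xPn$ it adds $\kappa_i\eta x^4/x$ to $\widehat M^2$. Expanding $\sum_\mu\sin^2(ak_\mu)$ and $4\sum_\mu\sin^2(ak_\mu/2)$ gives, for Wilson type quarks and the plaquette action,
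\begin{equation}
\kappa_q=-\tfrac13,\qquad\kappa_g=-\tfrac1{12},
\label{eq:kappa}
\end{equation}
up to $O(\alpha_s)$ at $\mu\sim1/a$. At other scales the $\kappa_i$ run so that $\widehat V$ is independent of $\mu$.

A counterterm for a twist-two operator with $k\ge1$ spin-four vertices would have twist $2-2k$, which (A) excludes. The deformed PDFs therefore obey the ordinary DGLAP equations. They also obey the number and momentum sum rules. None of these checks can reveal the deformation.

\subsection{A sum rule}

Write $f_{i/h}(x,\mu^2;\eta)=f_{i/h}+\eta f'_{i/h}+\cdots$. First order perturbation theory in Eq.~(\ref{eq:LF}) gives
\begin{equation}
f'_{i/h}(x)=-2\,{\rm Re}\sum_{X\ne h}
\frac{\langle h|\widehat n_i(x)|X\rangle\langle X|\widehat V|h\rangle}{M_X^2-M^2},
\end{equation}
where the states are normalized to one and have the same $P^+$ and $P_\perp$. Weighting with $\kappa_ix^3$, we obtain
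\begin{equation}
\sum_i\kappa_i\int_0^1dx\,x^3f'_{i/h}(x)=-2\chi_h,\qquad
\chi_h=\sum_{X\ne h}\frac{|\langle X|\widehat V|h\rangle|^2}{M_X^2-M^2}.
\label{eq:sumrule}
\end{equation}
Every term of $\chi_h$ is non-negative, because $h$ is the lightest state with its quantum numbers.

To show that $\chi_h>0$, it suffices to examine large $M_X$, where asymptotic freedom applies. There $X$ arises from the splitting of one parton at large transverse momentum. If a quark of fraction $x$ splits into a quark of fraction $ux$ and a gluon, $\widehat V$ changes by $x^3U(u)$, with
\begin{equation}
U(u)=\kappa_q(u^3-1)+\kappa_g(1-u)^3 .
\end{equation}
The splitting probability is $(\alpha_s/2\pi)\,C_F\,\frac{1+u^2}{1-u}\,du\,dk_\perp^2/k_\perp^2$, and $dk_\perp^2/k_\perp^2=dM_X^2/M_X^2$ at fixed $x$ and $u$. At leading order in $\alpha_s(M_X)$, the spectral density is therefore
\begin{equation}
\frac{d}{dM_X^2}\sum_X|\langle X|\widehat V|h\rangle|^2
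=\frac{\alpha_sC_F}{2\pi M_X^2}\,\langle x^6\rangle_{q+\bar q}
\int_0^1du\,\frac{1+u^2}{1-u}\,U(u)^2+\cdots,
\end{equation}
where the dots are non-negative terms from gluon splitting. Since $U(0)=\kappa_g-\kappa_q$ and $U'(1)=3\kappa_q$, the integral is positive unless $\kappa_q=\kappa_g=0$. This tail also shows that $\chi_h$ converges at large $M_X$.

Unless both $\kappa$'s vanish, then, the $x^3$ moment of the singlet quark PDF or of the gluon PDF is shifted at order $a^2P^4$. No choice of coefficient function can compensate for this. By Eq.~(\ref{eq:ope}), its $O(a^2)$ part grows at most like $P^2$ at fixed $\omega$. The conventional error quoted in Sec.~\ref{sec:factorization} is thus attained.

The eigenvalue of Eq.~(\ref{eq:LF}) is $M^2+\eta\langle\widehat V\rangle-\eta^2\chi_h+\cdots$. Its first order term is the relation of Ref.~\cite{GM}. The second order term shows that $\chi_h$ also appears in the lattice dispersion relation.

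\subsection{One-loop check}

Take a quark of mass $m_q$ as the target. Equation~(\ref{eq:LF}) leaves the emission vertex unchanged. The energy denominator of the quark-gluon state becomes $(k_\perp^2+\Omega)/[x(1-x)]$, with
\begin{equation}
\Omega=(1-x)^2m_q^2+\eta\,x(1-x)\,U(x).
\end{equation}
The emission probability is
\begin{equation}
\frac{\alpha_sC_F}{2\pi}\,\frac{dx\,dk_\perp^2}{(k_\perp^2+\Omega)^2}
\Big[\frac{1+x^2}{1-x}\,k_\perp^2+(1-x)^3m_q^2\Big].
\end{equation}
We integrate it in $4-2\varepsilon$ dimensions, where the coefficient of $k_\perp^2$ gains a term $-\varepsilon(1-x)$. In the $\overline{\rm MS}$ scheme the one-loop PDF is
\begin{equation}
f^{(1)}_{q/q}(x,\mu^2;\eta)=\frac{\alpha_sC_F}{2\pi}
\Big[\frac{1+x^2}{1-x}\Big(\ln\frac{\mu^2}{\Omega}-1\Big)
+\frac{(1-x)^3m_q^2}{\Omega}-(1-x)\Big]_+ .
\end{equation}
At $\eta=0$ this is the known PDF of a massive quark.

With Eq.~(\ref{eq:kappa}) we have $U(x)=(1-x)(1+x)^2/4$. For momentum along an axis $\eta=2a^2P^4$, so
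\begin{equation}
\Omega=(1-x)^2m_q^2+\tfrac12a^2P^4\,x(1-x^2)^2 .
\end{equation}
This is exactly the argument of the collinear logarithm in Eq.~(41) of Ref.~\cite{XLM}. It was obtained there from the full lattice Feynman rules with naive fermions, which have the same $\kappa_q$. The agreement checks the normalization and the $x$ dependence of Eq.~(\ref{eq:LF}) independently.

\section{Case study: the quasi-PDFs}
\label{sec:case}

\subsection{Definition in the hexagonal frame}

The frame (\ref{eq:hex}) is realized by the usual action in a box with the four orthogonal periods
\begin{equation}
N_ta\,(e_1-e_2),\qquad N_sa\,(e_1+e_2),\qquad N_sa\,e_3,\qquad N_4a\,e_4 .
\end{equation}
The time slices are the planes of constant $x_1-x_2$. Momenta exactly along $s$ are allowed, with $P=\sqrt6\,\pi\ell/(N_sa)$ for integer $\ell$.

The Wilson line can stay on a lattice axis, since $e_3$ is orthogonal to $t$. We take
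\begin{equation}
{\cal O}(\xi)=\bar\psi(\xi_3e_3)\,\frac{\gamma_1-\gamma_2}{\sqrt2}\,\Phi(\xi_3e_3,0)\,\psi(0),
\qquad\omega=\sqrt{2/3}\,P\xi_3 ,
\label{eq:op}
\end{equation}
where $\Phi$ is the straight gauge link.

\subsection{Renormalization and matching coefficients}

The Dirac matrix in Eq.~(\ref{eq:op}) is $\gamma\cdot t$, and it anticommutes with $\gamma_3$. By hypercubic symmetry, the operator renormalizes like the usual $\gamma_4$ operator, which does not mix with the scalar \cite{CP}. For non-singlet flavor combinations, its renormalization factor cancels in the ratio to the matrix element at rest \cite{Rad}, including the linear divergence. Apart from perturbative coefficients, the denominator adds only corrections $O(\xi^2\Lambda^2)$ and $O(a\Lambda)$, which lie within the remainder of Eq.~(\ref{eq:main}).

The continuum matrix element of the vector operator has one amplitude along $p^\mu$ and one along $\xi^\mu$. Since $t\cdot\xi=0$, Eq.~(\ref{eq:op}) selects the first, which depends only on $\omega$ and $\xi^2$. The three-loop coefficients of Ref.~\cite{N3LO} therefore apply without change.

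To reach the accuracy $a\Lambda$, the term $K^{(1)}$ must be included or removed by improvement \cite{GJS}. We have not calculated it. Our estimates hold at fixed $\omega$, and add no control of the regions $x\to0$ and $x\to1$ of the momentum space quasi-PDF.

\subsection{Existing calculations}

For $a=0.06$ fm and $P=2.5$ GeV along an axis, $(aP)^2\simeq0.6$ and $|\kappa_q|\eta\simeq2.4\ {\rm GeV}^2$. The second number, weighted by the $x^3$ moments in $\widehat V$, is to be compared with hadronic splittings in mass squared. Its actual effect on the PDFs has to be measured.

An extrapolation in $a^2$ at each fixed $P$ removes the term linear in $\eta$. A joint fit whose growing terms are only $aP$ and $a^2P^2$ does not. Tree-level improvement of the action reduces the $\kappa_i$ to $O(\alpha_s)$, but leaves the power $a^2P^4$.

The hexagonal frame requires ensembles with new periodicities. On existing ensembles, the first order deformation can be isolated through its dependence on $S_4$, in the spirit of the hypercubic extrapolation of propagators \cite{H4}. The momenta $(3,0,0)$ and $(2,2,1)$, in units of $2\pi/L$, have the same magnitude, while $S_4=2$ and $38/27$. By Eq.~(\ref{eq:conv}), the PDFs extracted from them satisfy
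\begin{equation}
\frac{27f^{(2,2,1)}_{i/h}-19f^{(3,0,0)}_{i/h}}{8}
=f_{i/h}+O\Big(\frac{\Lambda^2}{P^2}+\frac{a^4P^8}{\Lambda^4}\Big).
\end{equation}
Their difference measures $f'_{i/h}$. This subtraction still requires $aP^2\ll\Lambda$, which Eq.~(\ref{eq:main}) does not.

\section{Summary}

We extended the factorization of lattice ``cross sections'' from the continuum limit to finite lattice spacing, to all orders in Symanzik's expansion and the OPE. In conventional frames the collinear dynamics on the lattice is that of a light-front Hamiltonian deformed by a term proportional to $a^2P^4$. A positive sum rule shows that this changes the PDFs of hadrons.

In the hexagonal frame an exact lattice symmetry forbids the deformation. The ``cross sections'' then factorize into the physical PDFs with corrections $O(\Lambda^2/P^2+a^4P^6/\Lambda^2)$. This raises the allowed momentum from $(\Lambda/a)^{1/2}$ to $(\Lambda/a^2)^{1/3}$, and improves the attainable accuracy from $(a\Lambda)^{2/3}$ to $a\Lambda$. As a case study we gave a quasi-PDF operator in this frame, for which the known three-loop coefficients can be used.

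\end{document}
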